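\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\pical}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}

\title{Lipschitz estimates and smoothing for the JKO scheme on $\CD(\alpha,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrari and Santambrogio proved that one step of the Jordan-Kinderlehrer-Otto scheme, for an $\alpha$-convex potential on a bounded convex domain, divides the Lipschitz constant of the logarithm of the relative density by at least $1+\alpha\tau$. We prove this inequality on every metric measure space satisfying $\CD(\alpha,\infty)$, with no smoothness, compactness, non-branching or Hilbertian assumption. We also show that the scheme creates Lipschitz regularity: it satisfies Wang's Harnack inequality, and Hamilton's gradient estimate with the best constant at each step. Hence the possibly nonlinear heat flow of a $\CD(\alpha,\infty)$ probability space with finite second moment maps bounded functions to Lipschitz ones. Finally, on bounded convex domains the Lipschitz constant decays exponentially for every Lipschitz potential and every time step.
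\end{abstract}

\section{Introduction}

The starting point of this paper is the Fokker-Planck equation
\begin{equation}\label{FP}
\partial_t\varrho=\Delta\varrho+\nabla\cdot(\varrho\nabla V),
\end{equation}
with no-flux conditions on the boundary of a convex set $\Omega$. By \cite{JKO}, it is the gradient flow, for the Wasserstein distance $W_2$, of the entropy
$$\E(\rho)=\int\rho\log\rho\,d\m,\qquad\mbox{where }\m=e^{-V}dx,\quad \rho=\varrho e^{V}.$$
Its solutions are approximated by the JKO scheme, that is, by the iterates of the map
\begin{equation}\label{JKO}
Jg:=\mathop{\rm argmin}_{\rho}\left\{\frac{W_2^2(\rho\m,g\m)}{2\tau}+\E(\rho)\right\}.
\end{equation}
This map is nonlinear, and one would like to know which estimates on \eqref{FP} it inherits when $\tau>0$ is fixed.

Following work of Lee on the torus \cite{Lee}, Ferrari and Santambrogio \cite{FS} proved that
\begin{equation}\label{main}
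(1+\alpha\tau)\,\Lip(\log Jg)\le\Lip(\log g)
\end{equation}
if $\Omega$ is bounded and convex and $V$ is Lipschitz with $D^2V\ge\alpha I$. Their proof differentiates the Monge-Amp\`ere equation at a point of maximal displacement. Integral versions of \eqref{main} come from the five gradients inequality \cite{DMS,CC}, which has been extended to some smooth manifolds in \cite{DMR}. As explained in \cite{FS}, they do not give \eqref{main} when $\alpha<0$. For $V=0$, Caillet and Santambrogio \cite{CS} treated other transport costs and showed that concave moduli of continuity of $\log g$ are preserved. All these results propagate the regularity of the datum. Harnack and smoothing estimates for the scheme have been obtained from Li-Yau type bounds, on the flat torus \cite{Lee2,Cou1} and on simple domains in dimension at most two \cite{Cou2}.

Only a distance and a measure appear in \eqref{JKO} and \eqref{main}, and the assumptions of \cite{FS} imply that $\E$ is $\alpha$-convex along $W_2$-geodesics. This is the condition $\CD(\alpha,\infty)$ of Lott, Sturm and Villani \cite{LV,St}. Our main result is that this condition alone implies \eqref{main}. It covers unbounded convex domains, weighted Riemannian and reversible Finsler manifolds with Ricci curvature at least $\alpha$, and singular, branching or infinite-dimensional spaces. By contrast, a Ricci bound does not suffice for $W_2$-contractivity of $J$, which fails on closed Ricci-flat manifolds that are not flat \cite{HZ}.

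The same argument gives discrete forms of the Harnack inequality of Wang \cite{Wang} and of the gradient estimate of Hamilton \cite{Ham}. They yield Lipschitz bounds for data which are merely bounded, and to our knowledge they are new on convex domains too. Letting $\tau\to0$, we obtain Lipschitz estimates for the heat flow. Such estimates are known when this flow is linear, that is on RCD spaces \cite{AGS3}, and on smooth Finsler manifolds \cite{OS}. We are not aware of an earlier proof under $\CD(\alpha,\infty)$ alone.

Lastly, we return to bounded convex domains. There, iterating \eqref{main} gives no decay if $\alpha=0$ and an exponentially growing bound if $\alpha<0$. Adapting the modulus of continuity method of Andrews and Clutterbuck \cite{AC} to the Monge-Amp\`ere equation, we prove exponential decay without any convexity assumption on $V$.

In a metric space there is no equation to differentiate, so we double the variables in the space of measures. Penalizing such a doubling with entropies is a known device for Hamilton-Jacobi equations on spaces of measures, see \cite{FK}. Our computation is also related to the propagation of Laplacian bounds by the Hopf-Lax semigroup on RCD spaces \cite{MS}. The two ingredients specific to the present paper are:
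\begin{itemize}
\item a way of modifying a pair of measures, by moving one of them along the geodesic that joins them and sending it back with the optimal plan of the JKO step;
\item a descent argument, showing that if the estimate failed, these modifications would decrease a relative entropy indefinitely.
\end{itemize}

\section{Main results}

Let $(X,d)$ be a complete separable metric space, and $\m$ a Borel measure which is finite on bounded sets and positive on nonempty open sets. We denote by $\pical_2(X)$ the set of probability measures with finite second moment. A \emph{density} is a function $g\ge0$ with $g\m\in\pical_2(X)$, and we identify $g$ with $g\m$. We set $\E=+\infty$ except on densities $\rho$ with $(\rho\log\rho)^+\in L^1(\m)$. A bound on $\Lip(f)$ means that $f$ has a representative satisfying it, and $\osc(f)$ is the essential oscillation of $f$.

The space satisfies $\CD(\alpha,\infty)$ if any $\sigma_0,\sigma_1\in\pical_2(X)$ with finite entropy are joined by at least one constant-speed $W_2$-geodesic $(\sigma_\theta)_{\theta\in[0,1]}$ such that
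\begin{equation}\label{CD}
\E(\sigma_\theta)\le(1-\theta)\E(\sigma_0)+\theta\E(\sigma_1)-\frac\alpha2\theta(1-\theta)W_2^2(\sigma_0,\sigma_1).
\end{equation}
\emph{Except in Theorem \ref{thm:convex}, we assume $\CD(\alpha,\infty)$ for some $\alpha\in\R$, and $1+\alpha\tau>0$.} The last restriction only removes the cases where \eqref{main} says nothing.

We will use the following optimality conditions. They are classical in $\R^n$, and we prove them in our setting in Section \ref{sec:opt}.

\begin{lemma}\label{lem:opt}
For every density $g$, problem \eqref{JKO} has a unique solution $\rho=Jg$ in $\pical_2(X)$. Let $\gamma$ be an optimal plan from $\rho$ to $g$. There are Borel functions $u:X\to(-\infty,+\infty]$ and $v:X\to[-\infty,+\infty)$ such that $\rho=e^u$ $\m$-a.e.\ and
\begin{equation}\label{opt}
v(y)\le u(x)+\frac{d^2(x,y)}{2\tau}\quad\mbox{for all }x,y,\qquad\mbox{with equality $\gamma$-a.e.}
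\end{equation}
If $X$ is bounded, this holds for all $\tau>0$ and without \eqref{CD}.
\end{lemma}

Our first result is the extension of \eqref{main}.

\begin{theorem}\label{thm:lip}
If $g$ is a density and $\log g$ is Lipschitz, then
$$(1+\alpha\tau)\,\Lip(\log Jg)\le\Lip(\log g).$$
\end{theorem}

The theorem of \cite{FS} is the case $X=\overline\Omega$, $\m=e^{-V}dx$. To state the smoothing effect, set $t_0=0$ and let $t_{k+1}$ be the largest root $t$ of
\begin{equation}\label{tk}
\Big(t-\frac\tau2\Big)^2=t_k\Big(t+\alpha\tau\Big(2t-\frac\tau2\Big)\Big).
\end{equation}
At $t=\tau/2$ the left side vanishes and the right side is nonnegative, so this root exists and $t_{k+1}\ge t_1=\tau/2$. We check in Section \ref{sec:limit} that, when $1+2\alpha\tau>0$,
\begin{equation}\label{tkbounds}
t_k\ge\frac\tau2\sum_{j=0}^{k-1}(1+2\alpha\tau)^j,\qquad t_k\to I(t):=\int_0^te^{2\alpha r}dr\quad\mbox{if }\tau=\frac tk,\ k\to\infty.
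\end{equation}

\begin{theorem}\label{thm:smooth}
Let $g,\bar g$ be densities and $k\ge1$.
\begin{enumerate}
\item[(i)] If $\bar g^{\,p}\le e^Mg$ for some $p>1$ and $M\in\R$, then for all $x,x'$ outside an $\m$-null set
$$\big(J^k\bar g(x')\big)^p\le e^M\,J^kg(x)\,\exp\Big(\frac{p\,d^2(x,x')}{4(p-1)t_k}\Big).$$
\item[(ii)] If $g\le A$, then $J^kg\le A$ and
$$\Lip\Big(\sqrt{\log(A/J^kg)}\Big)\le\frac1{2\sqrt{t_k}},\qquad\mbox{hence}\qquad\Lip(J^kg)\le\frac A{\sqrt{2e\,t_k}}.$$
\item[(iii)] If $\log g$ is bounded, then $\Lip(\log J^kg)\le\sqrt{\osc(\log g)/t_k}$.
\end{enumerate}
\end{theorem}

Let $P_t$ be the heat flow of $(X,d,\m)$, defined in \cite{AGS2} as the gradient flow of the Cheeger energy in $L^2(\m)$. It is not linear in general.

\begin{corollary}\label{cor:heat}
Assume in addition that $\m\in\pical_2(X)$. Then, for $f\in L^\infty(\m)$ and $t>0$,
$$\Lip(P_tf)\le e^{-\alpha t}\,\Lip(f),\qquad\Lip(P_tf)\le\frac{\osc(f)}{\sqrt{2e\,I(t)}}.$$
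\end{corollary}

The last result concerns the domains of \cite{FS}. It applies to every Lipschitz potential, since one can take $V_0=0$.

\begin{theorem}\label{thm:convex}
Let $\Omega\subset\R^n$ be a bounded open convex set of diameter $D$, $X=\overline\Omega$ and $\m=e^{-V}dx$. Suppose that $V=V_0+V_1$, with $V_0$ convex and Lipschitz and $\Lip(V_1)\le\ell$. Then, for all $\tau>0$, $k\ge1$ and all densities $g$ with $\log g$ Lipschitz,
$$\Lip(\log J^kg)\le\frac\pi2\,e^{\ell D/2}\,\frac{\Lip(\log g)}{(1+\lambda\tau)^{k}},\qquad\mbox{where }\lambda=\frac{\pi^2}{D^2}\,e^{-\ell D/2}.$$
\end{theorem}

\begin{remark}[Sharpness]
By convexity, \eqref{opt} is also sufficient for minimality. In dimension one, $e^u=Jg$ therefore holds as soon as $x+\tau u'(x)$ is increasing and transports $e^u$ to $g$.

Take $X=\R$ and $\m=e^{-\alpha x^2/2}dx$. Then $J$ maps the Gaussian law with mean $a$ and standard deviation $b$ to the one with parameters $a',b'$, where
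$$(1+\alpha\tau)a'=a,\qquad(1+\alpha\tau)b'-\tau/b'=b.$$
For $\alpha>0$ and $b^2=1/\alpha$ this gives equality in Theorem \ref{thm:lip}. For $a=0$, the function $\log J^kg$ is quadratic, and its leading coefficient tends to $-1/(4t_k)$ as $b\to0$. So the constant $1/(2\sqrt{t_k})$ in (ii) is optimal for all $\alpha,\tau,k$.

Take now $\Omega=(0,D)$ and $V=0$. Going back $k$ steps from $\log J^kg=\ve\cos(\pi x/D)+\mathrm{const}$, one finds $\log g=\ve(1+\tau\pi^2/D^2)^k\cos(\pi x/D)+\mathrm{const}+O(\ve^2)$ in $C^1$. So the rate in Theorem \ref{thm:convex} is optimal when $\ell=0$.
\end{remark}

\section{The proofs}

We write $H(\sigma|\mu)=\int\log\frac{d\sigma}{d\mu}\,d\sigma\in[0,+\infty]$ for the relative entropy of two probability measures. It does not increase when both measures are replaced by a marginal. If $\eta\in\pical_2(X)$ has finite entropy, $e^w$ is a density and $w^-\in L^1(\eta)$, then
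\begin{equation}\label{rel}
H(\eta|e^w)=\E(\eta)-\int w\,d\eta,
\end{equation}
and all the terms are finite because $H\ge0$. We also use the elementary inequality
\begin{equation}\label{tri}
\frac{d^2(x,y)}{a+b}\le\frac{d^2(x,z)}a+\frac{d^2(z,y)}b\qquad(a,b>0).
\end{equation}

\subsection{The computation}

Fix $p\ge1$ and two densities $g,\bar g$. Let $\rho,\gamma,u,v$ and $\bar\rho,\bar\gamma,\bar u,\bar v$ be the objects that Lemma \ref{lem:opt} associates with them, and put $h=\log g$, $\bar h=\log\bar g$.

A pair $\sigma=(\sigma_0,\sigma_1)$ of probability measures with bounded supports is called \emph{admissible} if $u\in L^\infty(\sigma_0)$, $\bar v,\bar h\in L^\infty(\sigma_1)$, and
$$R(\sigma):=H(\sigma_0|\rho)+pH(\sigma_1|\bar g)<+\infty.$$
For $S\ge\tau$ we define
\begin{align*}
F_S(x,y)&=p\bar v(y)-u(x)-\frac{d^2(x,y)}{2S},\\
G_S(\sigma)&=p\int\bar v\,d\sigma_1-\int u\,d\sigma_0-\frac{W_2^2(\sigma_0,\sigma_1)}{2S}.
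\end{align*}
Thus $G_S(\sigma)$ is the largest integral of $F_S$ against a coupling of $\sigma_0$ and $\sigma_1$. Throughout, we set
$$s=S-\frac\tau p,\qquad s'=S-\tau.$$

\begin{lemma}\label{lem:key}
Let $S\ge\tau$ be such that $s>0$, let $\sigma$ be admissible, and put $\Lambda=W_2(\sigma_0,\sigma_1)/S$. Suppose that $B\in\R$ satisfies
\begin{equation}\label{B}
h^-\in L^1(\eta)\qquad\mbox{and}\qquad p\int\bar h\,d\sigma_1-\int h\,d\eta\le B
\end{equation}
for every density $\eta$ with $W_2(\eta,\sigma_1)=s'\Lambda$. Set
$$\Delta=B-G_S(\sigma)-\frac{\Lambda^2}2\big(s+\alpha\tau(s+s')\big).$$
Then for every $\ve>0$ there is an admissible pair $\tilde\sigma$ with
$$G_S(\tilde\sigma)\ge G_S(\sigma)-\ve,\qquad2R(\tilde\sigma)\le2R(\sigma)+\Delta+\ve.$$
\end{lemma}

\begin{proof}
\emph{Step 1: two intermediate measures.} The entropies
$$\E(\sigma_0)=H(\sigma_0|\rho)+\int u\,d\sigma_0,\qquad\E(\sigma_1)=H(\sigma_1|\bar g)+\int\bar h\,d\sigma_1$$
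are finite. Take a geodesic satisfying \eqref{CD}, and let $\eta=\sigma_{\tau/S}$ and $\bar\eta=\sigma_{s/S}$. Then
\begin{equation}\label{dist}
\begin{aligned}
W_2(\sigma_0,\eta)&=\tau\Lambda,&\qquad W_2(\eta,\sigma_1)&=s'\Lambda,\\
W_2(\sigma_0,\bar\eta)&=s\Lambda,&W_2(\bar\eta,\sigma_1)&=\tau\Lambda/p.
\end{aligned}
\end{equation}
Adding \eqref{CD} for $\eta$ to $p$ times \eqref{CD} for $\bar\eta$, we find
\begin{equation}\label{four}
\E(\eta)+p\,\E(\bar\eta)\le\E(\sigma_0)+p\,\E(\sigma_1)-\frac{\alpha\tau}2(s+s')\Lambda^2.
\end{equation}
Next, we integrate \eqref{opt} for $\bar u,\bar v$ against an optimal plan from $\bar\eta$ to $\sigma_1$. This shows that $\bar u^-\in L^1(\bar\eta)$ and
\begin{equation}\label{lower}
p\int\bar u\,d\bar\eta-\int u\,d\sigma_0\ge p\int\bar v\,d\sigma_1-\int u\,d\sigma_0-\frac{\tau\Lambda^2}{2p}=G_S(\sigma)+\frac{s\Lambda^2}2.
\end{equation}
We can now apply \eqref{rel} to $H(\eta|g)$ and $H(\bar\eta|\bar\rho)$. Together with \eqref{B}, \eqref{four} and \eqref{lower}, it gives
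\begin{equation}\label{entropies}
H(\eta|g)+pH(\bar\eta|\bar\rho)\le R(\sigma)+\Delta.
\end{equation}

\emph{Step 2: replacing $\sigma_0$.} The plan $\pi=\frac{d\eta}{dg}(y)\,\gamma(dx,dy)$ has second marginal $\eta$, and $H(\pi|\gamma)=H(\eta|g)$. Its first marginal $\sigma_0'$ therefore satisfies $H(\sigma_0'|\rho)\le H(\eta|g)$.

By the gluing lemma there are random points $\x,\z,\y,\x'$, with laws $\sigma_0,\eta,\sigma_1,\sigma_0'$, such that $(\x,\z)$ and $(\z,\y)$ are optimal couplings and $(\x',\z)$ has law $\pi$. Since $\pi\ll\gamma$, \eqref{opt} gives almost surely
$$u(\x')+\frac{d^2(\x',\z)}{2\tau}=v(\z)\le u(\x)+\frac{d^2(\x,\z)}{2\tau}.$$
Using \eqref{tri} with $S=\tau+s'$, we deduce
$$F_S(\x',\y)\ge p\bar v(\y)-u(\x)-\frac{d^2(\x,\z)}{2\tau}-\frac{d^2(\z,\y)}{2s'}.$$
If $s'=0$, then $\z=\y$ and the last term is omitted. By \eqref{dist}, the right side is integrable with mean $G_S(\sigma)$.

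\emph{Step 3: replacing $\sigma_1$.} The plan $\bar\pi=\frac{d\bar\eta}{d\bar\rho}(x)\,\bar\gamma(dx,dy)$ has first marginal $\bar\eta$, and its second marginal $\sigma_1'$ satisfies $H(\sigma_1'|\bar g)\le H(\bar\eta|\bar\rho)$. Take new random points $\x,\z,\y,\y'$, with laws $\sigma_0,\bar\eta,\sigma_1,\sigma_1'$, such that $(\x,\z)$ and $(\z,\y)$ are optimal and $(\z,\y')$ has law $\bar\pi$. Almost surely
$$\bar v(\y')-\frac{d^2(\z,\y')}{2\tau}=\bar u(\z)\ge\bar v(\y)-\frac{d^2(\z,\y)}{2\tau}.$$
Using \eqref{tri} with $S=s+\tau/p$, we deduce
$$F_S(\x,\y')\ge p\bar v(\y)-u(\x)-\frac{d^2(\x,\z)}{2s}-\frac{p\,d^2(\z,\y)}{2\tau}.$$
Again the right side is integrable with mean $G_S(\sigma)$.

\emph{Step 4: choice and truncation.} By \eqref{entropies},
$$R(\sigma_0',\sigma_1)+R(\sigma_0,\sigma_1')\le2R(\sigma)+\Delta.$$
One of these two pairs, call it $\sigma^*$, thus satisfies $2R(\sigma^*)\le2R(\sigma)+\Delta$. By Step 2 or Step 3, it has a coupling $\pi^*$ with $F_S^-\in L^1(\pi^*)$ and $\int F_S\,d\pi^*\ge G_S(\sigma)$.

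Fix $o\in X$, and let $E_j$ be the set of $(x,y)$ where $d(o,x)$, $d(o,y)$, $|u(x)|$, $|\bar v(y)|$ and $|\bar h(y)|$ are all at most $j$. Since $\sigma_0^*\ll\rho$ and $\sigma_1^*\ll\bar g$, we have $\pi^*(E_j)\uparrow1$. Let $\sigma^j$ be the pair of marginals of $\pi^*$ conditioned on $E_j$. Their densities with respect to $\rho$ and $\bar g$, multiplied by $\pi^*(E_j)$, increase to those of $\sigma^*$. Hence $R(\sigma^j)\to R(\sigma^*)$ by dominated convergence. Moreover $\sigma^j$ is admissible and
$$G_S(\sigma^j)\ge\frac1{\pi^*(E_j)}\int_{E_j}F_S\,d\pi^*\longrightarrow\int F_S\,d\pi^*\ge G_S(\sigma).$$
It suffices to take $\tilde\sigma=\sigma^j$ with $j$ large.
\end{proof}

\subsection{Doing without a maximum point}

We do not know that $G_S$ has a maximum, or even that it is bounded. The next lemma replaces the maximum principle, and the one after it brings us back from measures to points.

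\begin{lemma}\label{lem:descent}
Let $\Gamma$ be a real function on admissible pairs. Suppose that, whenever $\Gamma(\sigma)>0$ and $\ve>0$, there is an admissible $\tilde\sigma$ with
$$\Gamma(\tilde\sigma)\ge\Gamma(\sigma)-\ve,\qquad2R(\tilde\sigma)\le2R(\sigma)-\Gamma(\sigma)+\ve.$$
Then $\Gamma\le0$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma(\sigma)>c>0$. Choosing $\ve<\Gamma(\sigma)-c$, we obtain a pair with $\Gamma(\tilde\sigma)>c$ and $R(\tilde\sigma)\le R(\sigma)-c/2$. This can be repeated indefinitely, which contradicts $0\le R<+\infty$.
\end{proof}

\begin{lemma}\label{lem:points}
If $s>0$ and $G_S\le M$ on all admissible pairs, then for all $x,x'$ outside an $\m$-null set
$$p\bar u(x')-u(x)\le M+\frac{d^2(x,x')}{2s}.$$
\end{lemma}

\begin{proof}
Let $X_0$ be the set of $x$ such that $(x,u(x))$ lies in the support of $(\mathrm{id},u)_\#\rho$ in $X\times\R$. Let $X_1$ be the set of $y$ such that $(y,\bar v(y),\bar h(y))$ lies in the support of $(\mathrm{id},\bar v,\bar h)_\#\bar g$ in $X\times\R^2$. By separability, $\rho(X_0)=\bar g(X_1)=1$.

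Given $x\in X_0$ and $y\in X_1$, condition $\rho$ and $\bar g$ on the preimages of small balls around these two points of the supports. This gives admissible pairs along which $G_S\to F_S(x,y)$. Hence $F_S\le M$ on $X_0\times X_1$.

For $\bar\rho$-a.e.\ $x'$, \eqref{opt} provides $y\in X_1$ with $\bar u(x')=\bar v(y)-d^2(x',y)/2\tau$. For every $x\in X_0$ we then have, by \eqref{tri},
$$p\bar u(x')-u(x)\le M+\frac{d^2(x,y)}{2S}-\frac{p\,d^2(x',y)}{2\tau}\le M+\frac{d^2(x,x')}{2s}.$$
The exceptional sets are $\m$-null because $\rho,\bar\rho>0$ $\m$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Take $p=1$ and $\bar g=g$, with $\bar u=u$ and $\bar v=v$. Then $s=s'=S-\tau$. Let $L=\Lip(h)$, fix $\Lambda>L/(1+\alpha\tau)$, and define
$$\Gamma(\sigma)=\max_{S\ge\tau}\Big\{G_S(\sigma)-\frac{\Lambda^2}2(S-\tau)\Big\}.$$
The maximum is attained at $S=\max\{\tau,W_2(\sigma_0,\sigma_1)/\Lambda\}$.

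Suppose that $\Gamma(\sigma)>0$. Since $G_\tau\le0$ by \eqref{opt}, the optimal $S$ satisfies $S>\tau$ and $\Lambda=W_2(\sigma_0,\sigma_1)/S$. We apply Lemma \ref{lem:key} with this $S$. As $h$ is $L$-Lipschitz, \eqref{B} holds with $B=Ls\Lambda$, and
$$\Delta=-\Gamma(\sigma)+s\Lambda\big(L-(1+\alpha\tau)\Lambda\big)\le-\Gamma(\sigma).$$
The resulting pair also satisfies $\Gamma(\tilde\sigma)\ge G_S(\tilde\sigma)-\Lambda^2s/2\ge\Gamma(\sigma)-\ve$. Lemma \ref{lem:descent} now gives $\Gamma\le0$, that is, $G_{\tau+s}\le\Lambda^2s/2$ for every $s>0$.

By Lemma \ref{lem:points}, for $x,x'$ outside a null set and for all rational $s>0$,
$$u(x')-u(x)\le\frac{\Lambda^2s}2+\frac{d^2(x,x')}{2s}.$$
The infimum of the right side is $\Lambda d(x,x')$. So $u$ is $\Lambda$-Lipschitz on a set of full measure, and it extends to $X$ with the same constant. We conclude by letting $\Lambda\downarrow L/(1+\alpha\tau)$.
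\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
(i) Put $s_k=2(1-1/p)t_k$. We prove by induction that, for $k\ge1$ and $x,x'$ outside a null set,
\begin{equation}\label{ind}
p\log J^k\bar g(x')-\log J^kg(x)\le M+\frac{d^2(x,x')}{2s_k}.
\end{equation}
Let $k\ge0$. We use the lemmas above with the data $J^kg$, $J^k\bar g$ and with $S=s_{k+1}+\tau/p$. Then $s=s_{k+1}>0$ and $s'=2(1-1/p)(t_{k+1}-\tau/2)\ge0$, and \eqref{tk} reads
$$s'^2=s_k\big(s+\alpha\tau(s+s')\big).$$
Let $\sigma$ be admissible. If $k=0$, then $s'=0$, so only $\eta=\sigma_1$ occurs in \eqref{B}. The assumption $p\bar h\le M+h$ allows $B=M$, and $1+\alpha\tau>0$ gives $\Delta\le M-G_S(\sigma)$. If $k\ge1$, we integrate \eqref{ind} against an optimal plan from $\eta$ to $\sigma_1$, whose marginals do not charge the null set. This allows $B=M+s'^2\Lambda^2/(2s_k)$, and then $\Delta=M-G_S(\sigma)$.

In both cases Lemma \ref{lem:descent} applies to $\Gamma=G_S-M$, and Lemma \ref{lem:points} gives \eqref{ind} for $k+1$.

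(ii) We have $g^p\le A^{p-1}g$. By (i), the function $w=\log(A/J^kg)$ satisfies
$$w(x)\le p\,w(x')+\frac p{p-1}\,\frac{d^2(x,x')}{4t_k}$$
for all rational $p>1$ and all $x,x'$ outside a null set. Taking $x=x'$ gives $w\ge0$. Taking the infimum in $p$ gives $\sqrt{w(x)}\le\sqrt{w(x')}+d(x,x')/(2\sqrt{t_k})$. The bound on $\Lip(J^kg)$ follows because $r\mapsto e^{-r^2}$ has Lipschitz constant $\sqrt{2/e}$.

(iii) Let $a>0$ and $A$ be the essential infimum and supremum of $g$. Since $\m\le g\m/a$, the constant $c=1/\m(X)$ is a density. It minimizes $\E$, so $Jc=c$. Applying (i) with $\bar g=c$, $e^M=c^p/a$ and $x=x'$, we get $J^kg\ge a$. Hence $0\le w\le\osc(\log g)$, and $\Lip(w)\le2\sqrt{\osc(\log g)}\,\Lip(\sqrt w)$.
\end{proof}

\subsection{The limit $\tau\to0$}\label{sec:limit}

We first check \eqref{tkbounds}. Let $q=1+2\alpha\tau>0$ and $z_j=t_{j+1}-\tau/2$. For $j\ge1$ we have $z_j>0$, and \eqref{tk} becomes
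$$z_j=q\,t_j+\frac\tau2(1+\alpha\tau)\frac{t_j}{z_j}.$$
So $t_{j+1}\ge qt_j+\tau/2$, which gives the lower bound.

Now let $\tau=t/k$ be small and $1\le j\le k$. The same identity gives $t_j/z_j\le1/q$, and then $z_j=qt_j+O(\tau)$. The lower bound gives $t_j\ge cj\tau$ with $c=c(\alpha,t)>0$, so $t_j/z_j=1+O(\tau+1/j)$. Therefore $t_{j+1}=qt_j+\tau+O(\tau^2+\tau/j)$, and summing we obtain
$$t_k=\tau\sum_{j<k}q^j+O(\tau\log k)\to I(t).$$

\begin{proof}[Proof of Corollary \ref{cor:heat}]
We use three known facts.
\begin{itemize}
\item For constants $a,b$ we have $P_t(a+bf)=a+bP_tf$, because the Cheeger energy is $2$-homogeneous and invariant under addition of constants.
\item On a $\CD(\alpha,\infty)$ space, if $g$ is a bounded density, then $t\mapsto P_tg$ is the unique gradient flow (curve of maximal slope) of $\E$ in $(\pical_2(X),W_2)$ starting from $g$ \cite[Theorem 9.3]{AGS2}.
\item For a lower semicontinuous, geodesically $\alpha$-convex functional, discrete minimizing movements which start from a point of finite energy and stay in a compact set converge as $\tau\to0$, up to subsequences, to a curve of maximal slope \cite[Chapters 2 and 3]{AGS1}.
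\end{itemize}
Let $g\le A$ be a density. Its iterates stay in $\{\rho\le A\}$, which is $W_2$-compact because $\m\in\pical_2(X)$. So $J^kg\to P_tg$ in $W_2$ when $\tau=t/k$ and $k\to\infty$.

By Theorem \ref{thm:smooth}(ii) and \eqref{tkbounds}, the functions $J^kg$ are equi-Lipschitz. Testing against continuous functions supported in small balls shows that they converge pointwise, to a representative of $P_tg$. Theorems \ref{thm:lip} and \ref{thm:smooth} then give
$$\Lip(\log P_tg)\le e^{-\alpha t}\Lip(\log g)\quad\mbox{if }\inf g>0,\qquad\Lip(P_tg)\le\frac A{\sqrt{2e\,I(t)}}.$$
For the first claim, take $g=1+\ve(f-\int f\,d\m)$, divide by $\ve$ and let $\ve\to0$. For the second, we may assume that $f$ is not constant, and we take $g$ proportional to $f-\mathop{\rm ess\,inf}f$.
\end{proof}

\subsection{Bounded convex domains}

We now prove Theorem \ref{thm:convex}. For $0\le r\le D$, define
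$$\omega(r)=\int_0^re^{-\ell z/2}\cos\frac{\pi z}{2D}\,dz,\qquad[f]=\sup_{x\ne x'}\frac{f(x')-f(x)}{\omega(|x'-x|)}.$$
On $[0,D)$ we have $\omega'>0$ and $\omega''\le0$. Since $\omega(r)\le\frac{2D}\pi\sin\frac{\pi r}{2D}$, we also have
\begin{equation}\label{ode}
4\omega''+2\ell\omega'=-\frac{2\pi}De^{-\ell r/2}\sin\frac{\pi r}{2D}\le-\lambda\omega.
\end{equation}
Moreover $\frac2\pi e^{-\ell D/2}r\le\omega(r)\le r$, so that $\Lip(f)\le[f]\le\frac\pi2e^{\ell D/2}\Lip(f)$. With $h=\log g$ and $u=\log Jg$, it is therefore enough to prove
\begin{equation}\label{onestep}
(1+\lambda\tau)[u]\le[h].
\end{equation}

By \eqref{opt}, we may take $u(x)=\sup_y\{v(y)-|x-y|^2/2\tau\}$. Then $u$ is Lipschitz, $|x|^2/2+\tau u$ is convex, and $T=\mathrm{id}+\tau\nabla u$ is the optimal map from $e^{u-V}dx$ to $e^{h-V}dx$.

\subsubsection{If the domain is smooth and uniformly convex}

We keep the same $\omega$, and first prove \eqref{onestep} when $\Omega$ is smooth, uniformly convex and of diameter less than $D$. Caffarelli's theorem \cite{Caf} states that, between such domains and for densities which are positive and H\"older continuous up to the boundary, the convex potential of the optimal map is $C^2$ up to the boundary. Applied in both directions, it shows that $T$ is a $C^1$ diffeomorphism of $\overline\Omega$. In particular $T(\Omega)=\Omega$, the matrix $DT$ is positive definite, and
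\begin{equation}\label{MA}
u-V=(h-V)\circ T+\log\det DT.
\end{equation}

Let $\Lambda>[h]/(1+\lambda\tau)$, and suppose that $u(x')-u(x)-\Lambda\omega(|x'-x|)$ has a positive maximum over $\overline\Omega\times\overline\Omega$, at $(x,x')$. Write $x'-x=r\mathbf e$ with $|\mathbf e|=1$ and $0<r<D$, and set
$$\delta=\tau\Lambda\omega'(r)>0,\qquad\kappa=-\tau\Lambda\omega''(r)\ge0,\qquad y=x+\delta\mathbf e,\qquad y'=x'+\delta\mathbf e.$$

We first exclude the boundary. Let $\mathbf n$ be the outer normal. If $x'\in\partial\Omega$, maximality gives $T(x')=y'+\beta\mathbf n(x')$ with $\beta\ge0$. Since $\mathbf e\cdot\mathbf n(x')>0$, this point lies outside $\overline\Omega$, which is impossible. So $x'\in\Omega$ and $T(x')=y'\in\Omega$.

The point $y$ lies strictly between $x$ and $y'$, so $y=T(z)$ for some $z\in\Omega$. If $x\in\partial\Omega$, maximality gives $T(x)=y-\beta\mathbf n(x)$ with $\beta\ge0$. The strict monotonicity of $T$ then leads to the contradiction
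$$0<(T(z)-T(x))\cdot(z-x)=\beta\,\mathbf n(x)\cdot(z-x)\le0.$$
So $x\in\Omega$ and $T(x)=y$.

Let $Q'=DT(x')$ and $Q=DT(x)$, viewed as quadratic forms. We move $x'$ in the direction $\xi+a\mathbf e$ and $x$ in the direction $\xi+b\mathbf e$, where $\xi\perp\mathbf e$ and $a,b\in\R$. The second-order condition at the maximum is
\begin{equation}\label{second}
Q'[\xi+a\mathbf e]\le Q[\xi+b\mathbf e]+a^2-b^2-\kappa(a-b)^2.
\end{equation}
With $a=b=0$, this gives $Q'\le Q$ on $\mathbf e^\perp$. Let $\mu(Q)=\min_{\xi\perp\mathbf e}Q[\xi+\mathbf e]>0$. This is a Schur complement, so $\det Q=\mu(Q)\det(Q|_{\mathbf e^\perp})$. Minimizing both sides of \eqref{second} in $\xi$, we get
$$a^2\mu(Q')\le b^2\mu(Q)+a^2-b^2-\kappa(a-b)^2.$$
The choice $a=1$, $b=0$ shows that $\kappa<1$. For $a=\kappa+1$ and $b=\kappa-1$ we have $a^2-b^2=\kappa(a-b)^2$, and therefore
$$\frac{\det Q'}{\det Q}\le\frac{\mu(Q')}{\mu(Q)}\le\Big(\frac{1-\kappa}{1+\kappa}\Big)^2\le e^{-4\kappa}.$$

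The points $x,y,x',y'$ lie on one line, so convexity gives $V_0(y)-V_0(x)\le V_0(y')-V_0(x')$. The same inequality holds for $V_1$ up to an error $2\ell\delta$. Subtracting \eqref{MA} at $x$ from \eqref{MA} at $x'$, we obtain
\begin{align*}
u(x')-u(x)&\le h(y')-h(y)+2\ell\delta-4\kappa\\
&\le\Lambda\omega(r)+\tau\Lambda\big(\lambda\omega+2\ell\omega'+4\omega''\big)(r)\le\Lambda\omega(r),
\end{align*}
by \eqref{ode}. This contradicts the positivity of the maximum, and proves \eqref{onestep}.

\subsubsection{Approximation}

A general $\Omega$ is an increasing union of smooth, uniformly convex domains $\Omega_j$ with $\overline{\Omega_j}\subset\Omega$. Their diameters are less than $D$. Let $g_j$ be the normalized restriction of $g$ to $\Omega_j$, and let $e^{u_j}$ solve \eqref{JKO} on $\overline{\Omega_j}$ with datum $g_j$. We have just seen that $(1+\lambda\tau)[u_j]\le[h]$ on $\Omega_j$.

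The functions $u_j$ are thus equi-Lipschitz, and the mass constraint makes them uniformly bounded. A subsequence converges locally uniformly in $\Omega$ to a function $u_\infty$ satisfying \eqref{onestep}. We compare $e^{u_j}$ with the normalized restriction of $Jg$ to $\Omega_j$, which is a competitor in the $j$-th problem. All the densities involved are uniformly bounded and converge a.e.\ on the bounded set $\Omega$, so the entropies and the Wasserstein distances converge. Hence $e^{u_\infty}$ solves \eqref{JKO} on $\overline\Omega$, and $u_\infty=u$ by uniqueness. This proves Theorem \ref{thm:convex}.\qed

\subsection{The optimality conditions}\label{sec:opt}

\begin{proof}[Proof of Lemma \ref{lem:opt}]
Write $c=d^2/2\tau$, fix $o\in X$, and let $B_r$ be the closed ball of radius $r$ around $o$.

\emph{Existence.} Apply \eqref{CD} to the normalized restrictions of $\m$ to $B_1$ and $B_r$, with $\theta=1/(r+1)$. The measure $\sigma_\theta$ is concentrated on $B_2$, so $\E(\sigma_\theta)\ge-\log\m(B_2)$. As in \cite{St}, this gives
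$$\log\m(B_r)\le\frac{\alpha^-}2(r+1)^2+C(r+1).$$
Since $\alpha^-<1/\tau$, there is $b\in(0,1/2\tau)$ such that $e^{-bd^2(\cdot,o)}\m$ is finite. For bounded $X$ this is obvious, and \eqref{CD} is not used again.

Let $\tilde\m$ be the normalization of this finite measure. On $\pical_2(X)$ we have
$$\E(\mu)=H(\mu|\tilde\m)-b\int d^2(\cdot,o)\,d\mu+\mathrm{const}>-\infty.$$
So \eqref{JKO} amounts to minimizing
$$H(\mu|\tilde\m)+\int\big(c(x,y)-b\,d^2(x,o)+C'd^2(y,o)\big)\,d\gamma$$
over plans $\gamma$ with second marginal $g$, where $\mu$ denotes the first marginal. For $C'$ large, the integrand is at least a positive multiple of $d^2(x,o)$. This functional is weakly lower semicontinuous and its sublevel sets are tight, so a minimizer exists, with $\mu\in\pical_2(X)$. The strict convexity of the entropy makes $\mu=\rho\m$ unique. We choose $\rho$ Borel and finite everywhere.

\emph{First variation.} Consider the countable family of sets $U=B\cap\{\rho<e^a\}$, where $a$ is rational and $B$ is a ball with rational radius and center in a fixed countable dense set. Let $N$ be the union of those which are $\m$-null.

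Fix such a $U$ with $\m(U)>0$, and let $\m_U$ be the normalized restriction of $\m$ to $U$. For a Borel set $E\subset X\times X$, let $g_E$ be the second marginal of $\gamma|_E$, and put
$$\gamma'=\gamma-\gamma|_E+\m_U\otimes g_E.$$
This plan has second marginal $g$. Its first marginal is a density $\rho'\le\rho+1_U/\m(U)$, which has finite entropy. Minimality gives, for $0<\ve\le1$,
$$0\le\int c\,d(\gamma'-\gamma)+\frac{\E(\rho+\ve(\rho'-\rho))-\E(\rho)}\ve.$$
By convexity and monotone convergence, the quotient tends as $\ve\downarrow0$ to $\int(\rho'-\rho)\log\rho\,d\m\in[-\infty,+\infty)$. This limit is at most $a\gamma(E)-\int_E\log\rho(x)\,d\gamma$. Therefore
$$\int_E\big(\log\rho(x)+c(x,y)\big)\,d\gamma\le\int_E\Big(a+\sup_{z\in U}c(z,y)\Big)\,d\gamma.$$
Since $E$ is arbitrary, the inequality between the integrands holds for $\gamma$-a.e.\ $(x,y)$, simultaneously for all $U$ of positive measure.

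Given $x'\notin N$, every $U$ containing $x'$ has positive measure. Letting $B$ shrink to $x'$ and $a\downarrow\log\rho(x')$, we find that $\gamma$-a.e.\ $(x,y)$ satisfies
$$-\infty<\log\rho(x)+c(x,y)\le\log\rho(x')+c(x',y)\qquad\mbox{for all }x'\notin N.$$
In particular $\rho>0$ outside $N$. Set $u=\log\rho$ outside $N$ and $u=+\infty$ on $N$, and let $v(y)=\inf_x\{u(x)+c(x,y)\}$. The function $v$ is upper semicontinuous, hence Borel, and \eqref{opt} holds.
\end{proof}

\end{document}
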